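\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\newcommand\C{\mathcal{C}}
\newcommand\Sp{\mathcal{S}}
\newcommand\V{\mathcal{V}}
\newcommand\Gen{\mathcal{G}}
\newcommand\Net{\mathcal{N}}
\newcommand\Words[1]{\mathcal{W}[#1]}
\newcommand\Contour[1]{\mathcal{C}[#1]}
\newcommand\Free{\mathop{\mathsf{Free}}}
\newcommand\Dyck{\mathsf{Dyck}}
\newcommand\opn{\mathsf{open}}
\newcommand\cls{\mathsf{close}}
\newcommand\shift{\mathsf{shift}}
\newcommand\dom{\mathop{\mathrm{dom}}}
\newcommand\cod{\mathop{\mathrm{cod}}}
\newcommand\cost[2]{\|#1,\,#2\|}
\newcommand\defin[1]{\textbf{#1}}

\title{Spliced Generators and an Optimal\\ Chomsky--Sch\"utzenberger Representation Theorem}
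\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Melli\`es and Zeilberger represent every context-free language of arrows in a category $\C$ as a functorial image of the intersection of a $\C$-chromatic tree contour language with a regular language. Their contour language and their functor both depend on the grammar, and the functor may erase. We show that both can be fixed once generators of $\C$ are chosen, with no erasing beyond one step forced by parity, and over a free monoid we determine exactly how small they can be.
We begin with Dyck languages. We measure how much recursion a finite automaton still needs when it may use two kinds of brackets for each pair of letters, and we show that this quantity is zero for every context-free language.
We then explain how to carry the result over to tree contours, and we prove matching lower bounds by pumping.
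Over an alphabet of $s\ge2$ letters, this classifies all the one-colored species and all the alphabets of brackets that are universal for letter-to-letter representations. The smallest such species has exactly $s^3+2s$ nodes. The smallest such Dyck language has exactly $2s^2$ pairs of brackets, where the best previous bound was $O(s^{46})$.
Finally, we deduce the representation theorem for an arbitrary finitely generated category, with the spliced generators of arity at most two as the fixed species.
\end{abstract}

\section{Introduction}

In ``Parsing as a Lifting Problem and the Chomsky-Sch\"utzenberger Representation Theorem'' \cite{MZ22}, Melli\`es and Zeilberger extend the theorem of \cite{CS63} from words to the arrows of a finitely generated category $\C$. They write every context-free language of arrows in the form
\begin{equation}\label{eq:rep}
L=q(T\cap R),
\end{equation}
where $T$ is the language of contours of the trees of a finite species, $R$ is regular, and $q$ is a functor into $\C$. The species is \emph{$\C$-chromatic}: its colors are the pairs of objects of $\C$, so the non-terminals of the grammar have been handed over to $R$. The productions have not. The species keeps one node for each of them, and $q$ sends the corners of that node to arbitrary arrows, identities included. It is natural to ask whether the whole grammar can be handed over to $R$, leaving a fixed $T$ and a fixed $q$ that sends corners to generators, and if so, how small $T$ can be.

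To see what such a statement looks like, take an alphabet $\Sigma$ of $s\geq2$ letters and consider the grammar
\begin{equation}\label{eq:taut}
S\to a,\qquad S\to aSb,\qquad S\to aSbSc\qquad\qquad(a,b,c\in\Sigma).
\end{equation}
The contour of one of its parse trees is the derived word, with each letter annotated by the production that wrote it and by its place in that production. Contours always have odd length. We prove that \emph{every} context-free language of words of odd length is obtained by letting a finite automaton select among these annotated words, and that this fails if any one of the $s+s^2+s^3$ productions is removed. If nodes of higher arity are allowed, the least possible number of nodes is $s^3+2s$ (Theorem~\ref{thm:species}). For Dyck languages, the exact condition is that there be two pairs of brackets for each ordered pair of letters (Theorem~\ref{thm:dyck}). The grammar \eqref{eq:taut} makes sense over any finitely generated category, and it gives a version of \eqref{eq:rep} in which only $R$ depends on the language (Theorem~\ref{thm:main}).

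The difficulty is that a pair of matching brackets then carries one bit besides its two letters, while the grammar may have arbitrarily many non-terminals. One can gain room by moving brackets to other positions, but the letters they used to carry must then be transmitted in some other way, at a price of up to $\log_2 s$ bits each. We resolve this by a dichotomy. A word that locally uses few letters has a short description. A word that locally uses many letters has many subsequences, so that information can be transmitted by choosing \emph{which} of its letters to bracket. We make this precise in \S\ref{sec:two}, pass from brackets to contours in \S\ref{sec:contours}, and prove the lower bounds and the main theorems in \S\ref{sec:main}.

\subsection*{Related work.}
The species also depends on the grammar in the expanded version \cite{MZ25} of \cite{MZ22}. Earnshaw and Rom\'an \cite{ER24} extend that theory in another direction, to string diagrams. For words, Stanley \cite{Sta65} obtained a Dyck language independent of the grammar by using an erasing homomorphism. Berstel and Boasson \cite{BB96} and Okhotin \cite{Okh12} obtained non-erasing homomorphisms by using a Dyck language that depends on the grammar. The closest earlier result, and the strongest we know, is due to Crespi Reghizzi and San Pietro \cite{CSP19}. They achieve both properties at once, with a strictly locally testable $R$ and $O(s^{46})$ brackets, and they lower the exponent to $2$ for linear grammars in double Greibach normal form. Theorem~\ref{thm:dyck} gives the exact value for all grammars and retains strict local testability.

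We borrow from \cite{CSP19} the idea of grouping letters into blocks and spreading a code along a run of brackets, and from \cite{CSP11} the way of making the states of an automaton locally visible. Coding information in the \emph{shape} of a tree, as in \S\ref{sec:contours}, is in the spirit of Lautemann, Schwentick and Th\'erien \cite{LST94}. Our networks are a variant of recursive transition networks \cite{Woo70}, and our lower bounds start from the decomposition of derivations used in Parikh's theorem \cite{Par66}. Apart from standard closure properties, the one result we use without proof is the double Greibach normal form \cite{Ros67,Eng92}.

\section{Tree contour languages and Dyck languages over fixed generators}

\subsection{Spliced arrows and contours}\label{sec:prelim}

We recall what we need from \cite{MZ22}. A \defin{species} $\Sp$ consists of colors and of nodes $x:R_1,\dots,R_n\to R$. The operations of the free operad $\Free\Sp$ are well-colored planar trees with holes, and we keep the word \emph{tree} for those without holes. The operad $\Words\C$ of \defin{spliced arrows} has pairs of objects of $\C$ as colors. Its $n$-ary operations are the sequences $w_0{-}\cdots{-}w_n$ of arrows, with output color $(\dom w_0,\cod w_n)$ and $i$th input color $(\cod w_{i-1},\dom w_i)$, and they compose by substitution into the gaps. A context-free grammar over $\C$ is a finite species with a start color $S$ and a functor $\Free\Sp\to\Words\C$. Its language is the image of the trees of color $S$.

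The \defin{contour category} $\Contour\Sp$ has objects $R^u$ and $R^d$ for each color $R$. It is freely generated by the \defin{corners} $(x,i):R_i^d\to R_{i+1}^u$ for $0\le i\le n$, where $R_0^d$ stands for $R^u$ and $R_{n+1}^u$ for $R^d$. The assignment $x\mapsto(x,0){-}\cdots{-}(x,n)$ defines a grammar over $\Contour\Sp$. It sends an operation with $r$ holes to $r+1$ words of corners, called its \defin{sectors}. The only sector of a tree is its \defin{contour word}, and the contour words of the trees of color $S$ form the \defin{tree contour language} $L_{\Sp,S}$.

Regular languages of arrows are defined in \cite[\S3]{MZ22} by functors with finite fibers and unique lifting of factorizations. Over the free category on a finite graph, these functors are the ones induced by homomorphisms of finite graphs. Hence a set of paths $S^u\to S^d$ is regular in that sense exactly when it is regular as a set of words of corners. (Starting from a classical automaton, make its initial and final states unique and pair its states with the objects.)

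\subsection{Labelled species and the species of spliced generators}

Throughout, $\Sigma$ is an alphabet of $s\ge1$ letters.

\begin{definition}
A \defin{labelled species} is a finite species with a start color and a function $q$ from its corners to $\Sigma$, extended to words. The \defin{label} of an $n$-ary node $x$ is the word $q(x,0)\cdots q(x,n)$. The species \defin{represents} $L$ if $L=q(T\cap R)$ for some regular $R$, where $T$ is its tree contour language. It is \defin{universal} if it represents every context-free language of words of odd length.
\end{definition}
\noindent
The restriction on lengths is forced, since a tree with $k$ nodes has $2k-1$ corners.

\begin{definition}
Let $E$ be a finite set of arrows of a category $\C$ with finitely many objects. The \defin{species of spliced generators} $\Gen_E$ has the colors of $\Words\C$, and its nodes are the operations
\[
e_0,\qquad e_0{-}e_1,\qquad e_0{-}e_1{-}e_2\qquad\qquad(e_0,e_1,e_2\in E).
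\]
The functor $q_E:\Contour{\Gen_E}\to\C$ sends the $i$th corner of a node to $e_i$.
\end{definition}
\noindent
Thus $\Gen_E$ is $\C$-chromatic, and $q_E$ is the transpose of the evident functor $\Free\Gen_E\to\Words\C$ under the contour / splicing adjunction of \cite[\S4.2]{MZ22}. For the free monoid on $\Sigma$, the species $\Gen_\Sigma$ is the grammar \eqref{eq:taut}.

\subsection{Alphabets of brackets}

\begin{definition}
An \defin{alphabet of brackets} $\Omega$ consists of finitely many pairs of brackets and finitely many neutral letters, with a function $h:\Omega\to\Sigma$. The \defin{type} of a pair is the element of $\Sigma\times\Sigma$ formed by the images of its opening and closing brackets. The language $\Dyck(\Omega)$ consists of the words that are well-bracketed when neutral letters are ignored. We say that $\Omega$ \defin{represents} $L$ if $L=h(\Dyck(\Omega)\cap R)$ for some regular $R$.
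\end{definition}

\begin{example}
The alphabet $\Omega_\Sigma$ has a pair $[_{a,b,\beta}$, $]_{a,b,\beta}$ of type $(a,b)$ for all $a,b\in\Sigma$ and each bit $\beta\in\{0,1\}$. Its neutral letters are the letters of $\Sigma$, and $h$ fixes them. For $u,v\in\Sigma^k$ and $\beta\in\{0,1\}^k$, we write $\opn(u,v,\beta)$ for the word of length $k$ whose $i$th letter is $[_{u_i,v_{k+1-i},\beta_i}$, and $\cls(u,v,\beta)$ for the word that closes it. Their images under $h$ are $u$ and $v$.
\end{example}

\section{Two brackets for each pair of letters}\label{sec:two}

In this section we show that $\Omega_\Sigma$ represents every context-free language. By \cite{Ros67,Eng92}, a context-free language not containing the empty word has a grammar in \emph{double Greibach normal form}, meaning that every production has the form $X\to a$ or $X\to aY_1\cdots Y_rb$, with $a,b\in\Sigma$ and $r\ge0$. We fix such a grammar, with set of non-terminals $N$ and start symbol $S$.

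A \defin{form} is a word $\gamma$ over $\Sigma\cup N$, and $L(\gamma)$ is the language it generates. A derivation from $\gamma$ is a forest of productions, with roots at depth $0$. \emph{Cutting it at depth $d$} means replacing each subtree rooted at depth $d$ by its non-terminal and reading off the resulting form. For given $\gamma$ and $d$, only finitely many forms arise in this way.

\subsection{Networks and their cost}

We extend $h$ by the identity on $N$, and treat non-terminals as neutral when speaking of well-bracketed words.

\begin{definition}
A \defin{network} is a non-deterministic finite automaton over $\Omega_\Sigma\cup N$, with $\epsilon$-transitions allowed, equipped with:
\begin{itemize}
\item a finite non-empty set $P$ of \defin{ports}, and for each $p\in P$ an \emph{entry} state $p^u$ without incoming transitions and an \emph{exit} state $p^d$ without outgoing transitions, all distinct;
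\item a \emph{height} in $\mathbb N$ for each state, which is $0$ on entries and exits, goes up by one along opening brackets, goes down by one along closing brackets, and is unchanged along other transitions.
\end{itemize}
A \defin{call} is a transition labelled by a non-terminal. A \defin{run} from $p$ to $p'$ is a path from $p^u$ to $p'^d$ with a well-bracketed label.
\end{definition}

\begin{definition}
Let $K\subseteq L\subseteq\Sigma^*$. A network \defin{interpolates} $(K,L)$ if
\begin{itemize}
\item whenever a run from $p$ to $p'$ has label $z$, we have $p=p'$ and $L(h(z))\subseteq L$;
\item for each $p\in P$ and $w\in K$, some run from $p$ to $p$ has a label $z$ with $w\in L(h(z))$.
\end{itemize}
The \defin{cost} $\cost KL$ is the infimum, over all such networks, of the number of calls divided by the number of ports.
\end{definition}
\noindent
One may think of a port as a return address that the network carries from one end of a word to the other. Each call needs an address of its own, so the recursion can be closed as soon as there are fewer calls than ports.

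Taking disjoint copies of a network does not change its ratio, so finitely many networks can always be assumed to have the same ports. Moreover, the heights guarantee the following.
\begin{quote}
$(\ast)$ If a factor of a well-bracketed word labels a path from an entry to an exit of a network, then that factor is well-bracketed, so the path is a run.
\end{quote}

\begin{proposition}\label{prop:calculus}
\begin{enumerate}
\item[(i)] Shrinking $K$ or enlarging $L$ does not increase $\cost KL$. The cost is $0$ when $K$ is finite, and $\cost{L(X)}{L(X)}\le1$ for $X\in N$.
\item[(ii)] Both $\cost{K_1\cup K_2}{L_1\cup L_2}$ and $\cost{K_1K_2}{L_1L_2}$ are at most $\cost{K_1}{L_1}+\cost{K_2}{L_2}$.
\item[(iii)] Given $K\subseteq L$, and languages $A_{uv}\subseteq A'_{uv}$ and $B_{uv}\subseteq B'_{uv}$ indexed by $u,v\in\Sigma^k$, we have
\[
\Bigl\|\,\bigcup_{u,v}uA_{uv}KB_{uv}v,\ \bigcup_{u,v}uA'_{uv}LB'_{uv}v\,\Bigr\|
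\le2^{-k}\Bigl(\cost KL+\sum_{u,v}\bigl(\cost{A_{uv}}{A'_{uv}}+\cost{B_{uv}}{B'_{uv}}\bigr)\Bigr).
\]
\end{enumerate}
\end{proposition}
\begin{proof}
For (i), a finite language is read with neutral letters, and $L(X)$ with one call. For (ii), connect two networks in parallel or in series, port by port, and use $(\ast)$.

For (iii), take networks with the same ports $P$ for all the pairs involved. The new ports are $P\times\{0,1\}^k$. From the entry $(p,\beta)$, choose $u,v$, read $\opn(u,v,\beta)$, and enter the network for $A_{uv}$ at $p$. Pass, port by port, to a single shared copy of the network for $K$, and from there to the network for $B_{u'v'}$, for any $u',v'$. From its exit $p'$, read $\cls(u',v',\beta')$ for any $\beta'$, and go to the exit $(p',\beta')$. The heights in the old networks are raised by $k$. In any run, the three inner paths are runs by $(\ast)$. Hence $p=p'$, and the outer brackets match each other, which forces $(u,v,\beta)=(u',v',\beta')$. No call has been added.
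\end{proof}

We also need a standard fact about quotients, proved in the Appendix. Its mirror image holds for right quotients.

\begin{proposition}\label{prop:quotient}
Fix a form $\gamma$. For each non-empty word $u$, there is a finite automaton over $\Sigma\cup N$ with $O(|u|^2)$ calls whose accepted forms together generate exactly $u^{-1}L(\gamma)=\{w\mid uw\in L(\gamma)\}$.
\end{proposition}

\subsection{Words that locally use few letters}\label{sec:tame}

Fix an integer $\ell\geq 2$ with $3\ell2^s\le(6/5)^\ell$. For $0\le j\le s$ and $n\ge1$, let $Z_j(n)$ be the set of words of length $n$ that are products of at most $n/\ell$ factors, each using at most $j$ distinct letters. The dichotomy mentioned in the Introduction is the following.

\begin{proposition}\label{prop:dichotomy}
Let $1\le j\le s$ and $n\ge3\ell$. Then $|Z_j(n)|\le(6j/5)^n$. Moreover, a word of length $n$ outside $Z_{j-1}(n)$ has at least $n/(3\ell)$ disjoint factors that each use exactly $j$ distinct letters.
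\end{proposition}
\begin{proof}
There are at most $\sum_{r\le n/\ell}\binom nr\le\ell^{n/\ell}(1+1/\ell)^n\le(3\ell)^{n/\ell}$ ways to place the factors, at most $2^{sn/\ell}$ ways to choose their alphabets, and at most $j^n$ ways to fill them in.

The second claim is clear for $j=1$. For $j\ge2$, remove a shortest prefix using $j$ distinct letters as many times as possible, say $t$ times. Splitting off the last letter of each prefix writes the word as a product of at most $2t+1$ factors using at most $j-1$ letters each. Thus $2t+1>n/\ell$, and so $t\ge n/(3\ell)$.
\end{proof}

Let $T_j(n)$ consist of the words shorter than $n$, together with the words whose prefix and suffix of length $n$ both belong to $Z_j(n)$.

\begin{proposition}\label{prop:vanish}
For $0\le j\le s$ and every form $\gamma$, the cost $\cost{L(\gamma)\cap T_j(n)}{L(\gamma)}$ tends to $0$ as $n\to\infty$.
\end{proposition}
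\noindent
The proof is by induction on $j$, and it runs to the end of \S\ref{sec:poor}. The set $T_0(n)$ is finite, so let $j\ge1$ and fix $\gamma$. Let $c\ge2$ be an integer that bounds both $|N|$ and the total number of occurrences of non-terminals on the right of productions. Fix a depth $D\ge1$, and put
\[
\Lambda=12\ell^32^s+2,\qquad\xi=cD,\qquad n'=\lfloor n/\ell^2\rfloor,\qquad T^-=T_{j-1}(n')\cup\Sigma^{<n}.
\]
It is essential that $\Lambda$ does not depend on $D$. Limits and $O$-notation refer to $n\to\infty$ with $D$ fixed. By the induction hypothesis and Prop.~\ref{prop:calculus},
\begin{equation}\label{eq:low}
\cost{L(\delta)\cap T^-}{L(\delta)}\longrightarrow0\qquad\text{for every form }\delta.
\end{equation}
Call a derivation tree \defin{high} if its yield is $uyv$ with $|u|=|v|=\xi$ and $y\notin T^-$. Call a derivation from $\gamma$ \defin{rich} if at least $\Lambda$ of its subtrees at depth $D$ are high, and \defin{poor} otherwise.

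\subsection{Rich derivations}\label{sec:rich}

We show that the words of $T_j(n)$ having a rich derivation have a cost in $L(\gamma)$ that tends to $0$.

Let $w$ be such a word, with $n$ large. Cut its derivation at depth $D$ and write the result as $\gamma_0\gamma_1\gamma_2$, where $\gamma_0$ ends with the first high subtree and $\gamma_2$ begins with the last. Let $w=w_0w_1w_2$ accordingly. Then $|w_0|,|w_2|\ge n$, so $w_0$ begins and $w_2$ ends with a word of $Z_j(n)$. By Prop.~\ref{prop:dichotomy}, each high subtree has, within the first or within the last $\xi+n'$ letters of its yield, at least $n'/(3\ell)\ge n/(6\ell^3)$ disjoint factors using exactly $j$ letters. The high subtrees of $\gamma_1$ thus provide at least $2^s\cdot2n$ such factors, and at least $2n$ of them use the same set $\Delta$ of $j$ letters. The number of possibilities for $(\gamma_0,\gamma_1,\gamma_2,\Delta)$ does not depend on $n$, so by Prop.~\ref{prop:calculus}(ii) we may treat one at a time.

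Let $M$ be the automaton over $\Sigma\cup N$ that goes through $\gamma_1$, reading its letters, and that has three options at each non-terminal $Y$. It may call $Y$. It may read any $y\in\Sigma^{\xi+n'}$ and then follow the automaton of Prop.~\ref{prop:quotient} for $y^{-1}L(Y)$. Or it may follow the automaton for $L(Y)y^{-1}$ and then read $y$. Then $M$ has $O(n^2s^{n'})$ calls, and its forms generate only words of $L(\gamma_1)$. For each $w$ as above, $M$ accepts a form that generates $w_1$ and in which our $2n$ factors appear as letters. This form contains \emph{every} word over $\Delta$ of length at most $2n$ as a subsequence.

Put $g=\lceil n/\ell\rceil$ and $k=n-g$. We build a network whose ports are the tuples
\[
(\beta_0,\beta,b,\beta',b')\in\{0,1\}^g\times\{0,1\}^k\times\Delta^k\times\{0,1\}^k\times\Delta^k .
\]
From the entry of such a port, it goes through five phases.
\begin{enumerate}
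\item Choose $u=u_0u_1\in Z_j(n)$ with $|u_0|=g$, and any $v_0\in\Sigma^g$. Read $\opn(u_0,v_0,\beta_0)\,\opn(u_1,b,\beta)$.
\item Remembering only $(u,\beta',b')$, follow the automaton for $u^{-1}L(\gamma_0)$.
\item Guess $(\beta,b)$ anew. Remembering only $(\beta,b,\beta',b')$ and a counter up to $2k$, follow $M$, but read exactly $2k$ of its letters as brackets with the same image under $h$. These brackets must form a word $\cls(\,\cdot\,,b,\beta)\,\opn(b',\,\cdot\,,\beta')$, where the dots are arbitrary words of length $k$, guessed letter by letter and not remembered.
\item Guess $v=v_1v_0\in Z_j(n)$ with $|v_0|=g$. Remembering only $(v,\beta,b)$, follow the automaton for $L(\gamma_2)v^{-1}$.
\item Guess $u_0,\beta_0,\beta',b'$ anew. Read $\cls(b',v_1,\beta')\,\cls(u_0,v_0,\beta_0)$, and go to the exit named by the current values of $(\beta_0,\beta,b,\beta',b')$.
\end{enumerate}
The height is $n$ in phases 2 and 4, and it is determined by the counter in phase 3. In a run, the closing brackets of phase 3 force the guess of $(\beta,b)$ to be correct, and those of phase 5 do the same for $(\beta_0,\beta',b')$. So a run returns to its own port, and its form generates only words of $L(\gamma_0\gamma_1\gamma_2)\subseteq L(\gamma)$. Conversely, each of our words $w$ has a run from every port, because $bb'$ is available as a subsequence in phase 3.

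There are $2^g(2j)^{2k}$ ports. Phases 2 and 4 have $O(n^2)\,|Z_j(n)|\,(2j)^k$ calls, and phase 3 has $O(n^3)\,s^{n'}(2j)^{2k}$. Since $s^{1/\ell}\le6/5$, Prop.~\ref{prop:dichotomy} bounds the ratio by
\[
O(n^2)\,\frac{(6j/5)^n}{2^nj^{\,n-g}}+O(n^3)\,\frac{s^{n'}}{2^g}
\ \le\ O(n^2)\Bigl(\frac{18}{25}\Bigr)^{n}+O(n^3)\Bigl(\frac35\Bigr)^{n/\ell},
\]
which tends to $0$.

\subsection{Poor derivations}\label{sec:poor}

In a poor derivation, the branches leading to high subtrees split only a bounded number of times, and everything off these branches is negligible by \eqref{eq:low}. We gain a factor of $2$ at each step along them.

Cut a derivation tree at depth $\xi$. If the result contains no non-terminal, call it the \defin{pattern} of the tree. Otherwise, by the normal form, it is $u\delta v$ with $u,v\in\Sigma^\xi$, and the pattern is $u\langle\delta\rangle v$, where $\langle\delta\rangle$ is a new symbol. A word $U$ made of letters and such symbols denotes two languages $\underline U\subseteq\overline U$, obtained by reading $\langle\delta\rangle$ as $L(\delta)\cap T^-$ and as $L(\delta)$ respectively. A tree that is not high has its yield in $\underline U$, where $U$ is its pattern. By \eqref{eq:low} and Prop.~\ref{prop:calculus}, for every $U$ we have
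\begin{equation}\label{eq:pattern}
\cost{\underline U}{\overline U}\longrightarrow0 .
\end{equation}

Let $0\le e\le d\le D$, and consider a derivation from $X$ with a single hole, of color $Y$ and at depth $e$. Replace each complete subtree at depth $d$ by its pattern. What stands to the left and to the right of the hole is a pair of words $(U,V)$, with $|U|,|V|\ge e$ and $\overline U\,L(Y)\,\overline V\subseteq L(X)$. The set $\Pi$ of all pairs obtained for given $X,Y,e,d$ is finite and independent of $n$. We claim that for any languages $K\subseteq L(Y)$ depending on $n$,
\begin{equation}\label{eq:edge}
\limsup\Bigl\|\bigcup_{(U,V)\in\Pi}\underline U\,K\,\underline V,\ L(X)\Bigr\|\ \le\ 5\cdot2^{-e}\,\limsup\cost K{L(Y)} .
\end{equation}
To see this, cover $\Pi$ by the following classes, each with an associated integer $k$:
\begin{itemize}
\item for each $k$ with $e\le k<\xi$, the pairs with $|U|=k\le|V|$;
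\item for each $k$ with $e\le k<\xi$, the pairs with $|V|=k\le|U|$;
\item for each of the at most $c^e$ sequences of productions and inputs that can lead from the root to the hole, the pairs arising from that sequence with $|U|,|V|\ge\xi$; here $k=\xi$.
\end{itemize}
Every $\langle\delta\rangle$ has $\xi$ letters on each side. So a pair in a class has the form $(uU',V'v)$ with $u,v\in\Sigma^k$. For fixed $u$ and $v$, the pairs $(U',V')$ in the class form a cartesian product: in the first two cases one component is the empty word, and in the third the subtrees on the two sides of the branch can be chosen independently. We may therefore apply Prop.~\ref{prop:calculus}(iii), taking $A_{uv}\subseteq A'_{uv}$ to be the unions of the $\underline{U'}$ and of the $\overline{U'}$, and $B_{uv}\subseteq B'_{uv}$ likewise. By \eqref{eq:pattern}, the class contributes at most $2^{-k}\limsup\cost K{L(Y)}$. The factors $2^{-k}$ add up to at most $4\cdot2^{-e}+c^e2^{-cD}\le5\cdot2^{-e}$, because $2c\le2^c$. This proves \eqref{eq:edge}.

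Now let $K_r(X,d)$ be the set of yields of trees from $X$ with at most $r$ high subtrees at depth $d$, and put
\[
F_r=\max_{X\in N,\ 0\le d\le D}\ 2^d\limsup\cost{K_r(X,d)}{L(X)} .
\]
Then $F_0=0$ by \eqref{eq:pattern}. If a tree has between $1$ and $r$ high subtrees at depth $d$, split it at their deepest common ancestor, of color $Y$ and at depth $e\le d$. The part outside this ancestor has no high subtree at depth $d$, so \eqref{eq:edge} applies. If $e=d$, we take $K=L(Y)$, of cost at most $1$. If $e<d$, each child of the ancestor has at most $r-1$ of the high subtrees, so we take for $K$ the union of the languages
\[
a\,K_{r-1}(Y_1,d-e-1)\cdots K_{r-1}(Y_t,d-e-1)\,b
\]
over the productions $Y\to aY_1\cdots Y_tb$. Summing over $Y$ and $e$ gives
\[
\limsup\cost{K_r(X,d)}{L(X)}\le5c\,2^{-d}+\sum_{e<d}5\cdot2^{-e}\cdot c\,F_{r-1}\,2^{-(d-e-1)} .
\]
Hence $F_r\le5c+10cDF_{r-1}$, and so $F_r\le(15cD)^r$. The words with a poor derivation from $\gamma$ lie in a product of letters and of languages $K_\Lambda(X,D)$. Together with \S\ref{sec:rich}, this gives
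\[
\limsup\cost{L(\gamma)\cap T_j(n)}{L(\gamma)}\le|\gamma|\,(15cD)^\Lambda\,2^{-D}.
\]
Neither the left side nor $\Lambda$ depends on $D$. Letting $D\to\infty$ completes the proof of Prop.~\ref{prop:vanish}.\qed

\subsection{Closing the recursion}

\begin{proposition}\label{prop:motzkin}
The alphabet $\Omega_\Sigma$ represents every context-free language over $\Sigma$.
\end{proposition}
\begin{proof}
The empty word can be added to $R$, so it is enough to represent $L(S)$. Since $T_s(n)=\Sigma^*$ for $n\ge\ell$, Prop.~\ref{prop:vanish} gives $\cost{L(X)}{L(X)}=0$ for all $X$. Unfold one production, using the constructions of Prop.~\ref{prop:calculus}(i) and (ii). We obtain networks $\Net_X$ interpolating $(L(X),L(X))$, with the same ports $P$, with fewer than $|P|$ calls in total, and in which every run begins with a letter.

Assign distinct ports $p_\tau$ to the calls $\tau$, leaving a port $p_0$ unused. In the disjoint union of the networks, for each call $\tau$ labelled $Y$, add one $\epsilon$-transition from the source of $\tau$ to the entry $p_\tau^u$ of $\Net_Y$, and one from the exit $p_\tau^d$ of $\Net_Y$ to the target of $\tau$. Let $R$ be the set of labels of the paths without calls from $p_0^u$ to $p_0^d$, these two states being taken in $\Net_S$.

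For every $w\in L(X)$ and every port $p$, some path without calls leads from $p^u$ to $p^d$ of $\Net_X$ and has a well-bracketed label with image $w$. This follows by induction on $|w|$, since the calls in a run for $w$ account for shorter words. Hence $L(S)\subseteq h(\Dyck(\Omega_\Sigma)\cap R)$.

Conversely, consider a path from $p_0^u$ to $p_0^d$, possibly with calls, whose label $z$ is well-bracketed. We show that $L(h(z))\subseteq L(S)$ by induction on the number of added transitions it uses. If there are none, the path is a run of $\Net_S$. Otherwise, cut the path at the added transitions and take the first segment that ends at an exit. It begins at an entry, so by $(\ast)$ it is a run of some $\Net_Y$, from a port $p$ to itself. No added transition enters $p_0^u$ or leaves $p_0^d$, so $p\ne p_0$, and the segment is surrounded by the two transitions added for the call $\tau$ with $p_\tau=p$. Replacing all three by $\tau$ keeps the label well-bracketed and can only enlarge $L(h(z))$.
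\end{proof}

This proposition holds for every alphabet, in particular for $\Sigma^m$. One bit for every $m$ pairs of letters is therefore enough, which leaves room for further coding. In the Appendix we use that room to remove the neutral letters and to simplify $R$. Recall that $R$ is \emph{strictly locally testable} if, for some $k$, it consists of the words $z$ such that all factors of length at most $k$ of $z$, written between two end markers, lie in a prescribed set.

\begin{proposition}\label{prop:slt}
Every context-free language over $\Sigma$ is $h(\Dyck(\Omega_\Sigma)\cap R)$ for a strictly locally testable $R$ in which neutral letters occur only as the last letter of words of odd length.
\end{proposition}

\section{From brackets to contours}\label{sec:contours}

In this section $\V$ is a labelled species with one color that satisfies the following condition:
\begin{quote}
(U) every word of length $1$ or $2$ is the label of a node, and for all $a,b,c\in\Sigma$, not necessarily distinct, some node has its label in $a^+b^+c^+$.
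\end{quote}
We show that $\V$ is universal. An operation of $\Free\V$ \defin{spells} $w_0{-}\cdots{-}w_r$ if these words are the images of its sectors under $q$. If $|u|=|v|$, then $u{-}v$ is spelled by a \emph{chain} of unary nodes. Hence every word of odd length is spelled by a tree. Let $\rho$ be the greatest length of a label.

\subsection{Wires}

The \defin{spine} of a unary operation is the sequence of pairs $(x,i)$, made of a node and one of its inputs $1\le i\le n$, that leads from the root to the hole. Its \defin{marks} are the pairs whose node is not unary.

\begin{proposition}\label{prop:shift}
There is an even number $H$ with the following property. Whenever $|u|,|v|\ge H$ and $|u|+|v|$ is even, $u{-}v$ is spelled by an operation $\shift(u,v)$ whose spine has exactly two marks, the first of them preceded by fewer than $H$ nodes.
\end{proposition}
\begin{proof}
Put $H_0=4\rho s^3$. Suppose first that $|v|\ge H_0$ and that $d=|u|-|v|$ is even and at least $H_0$. Number the letters of $u$ from the left and those of $v$ from the right. There are indices $p_1<\dots<p_{2\rho}\le H_0$ of the same parity at which $(u_p,u_{p+d},v_p)$ takes the same value $(a,b,c)$. Take a node with label $a^ib^jc^k$, where $i,j,k\ge1$. Place its corners at the positions
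\[
p_{\rho+1},\dots,p_{\rho+i}\quad\text{and}\quad d+p_{\rho+k-j+1},\dots,d+p_{\rho+k}\quad\text{of }u,
\]
and at the positions $p_{\rho+k},\dots,p_{\rho+1}$ of $v$. Between consecutive corners on the same side lies a word of odd length, which we spell by a tree. Outside the node there remain $p_{\rho+1}-1$ letters on each side, and around the hole there remain $|v|-p_{\rho+k}$ on each side. We spell these by chains. The result has one mark, preceded by fewer than $H_0$ nodes. The case where $v$ is the longer word is symmetric.

Now let $H=3H_0$ and, by symmetry, let $|u|\ge|v|\ge H$. Apply the above to the first $H_0$ letters of $u$ with the last $2H_0$ letters of $v$, then to the remaining letters, and compose.
\end{proof}

We store information in the position of a pair of marks. Fix an abelian group structure on $\Sigma^H\times\Sigma^H$. A \defin{tag} is an integer $f$ with $0\le f<F$, where $F\geq 3$ will be chosen later. Put $\mu(0)=\mu(1)=2Hs^{2H}$, and $\mu(f)=FHs^{2H}$ for the other tags. Number the triples $(f,\kappa,g)$, where $0\le\kappa<H$ and $g\in\Sigma^H\times\Sigma^H$, in lexicographic order starting from $0$. The number of $(f,\kappa,g)$ is then less than $\mu(f)$.

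\begin{definition}
Let $f$ be a tag, let $\mu=\mu(f)$, and let $|u|,|v|\ge(\mu+1)H$ with $|u|+|v|$ even. Write $u=u_0u_1\cdots u_\mu$ and $v=v_\mu\cdots v_1v_0$, where $|u_i|=|v_i|=H$ for $i\ge1$. Let $\kappa$ be the number of nodes before the first mark of $\shift(u_0,v_0)$, let $g=\sum_{i\ge1}(u_i,v_i)$, and let $t$ be the number of $(f,\kappa,g)$. The \defin{wire} with tag $f$ that spells $u{-}v$ is the composite, for $i=0,\dots,\mu$, of the following operations: $\shift(u_i,v_i)$ if $i=0$ or $i=\mu-t$, and a fixed chain spelling $u_i{-}v_i$ otherwise.
\end{definition}

\begin{proposition}\label{prop:wires}
If the spine of one wire is a suffix of the spine of another, then they have the same spine and the same tag. If they also have the same $u_0$ and $v_0$, then they spell the same spliced word.
\end{proposition}
\begin{proof}
Each spine has exactly four marks, and the number of nodes after the last one lies in $[tH,(t+1)H)$. So the two wires have the same $t$, and hence the same $(f,\kappa,g)$. The shorter spine contains all four marks of the longer, and in both the first mark is preceded by $\kappa$ nodes, so the spines are equal. Given $u_0$ and $v_0$, the chains that follow $\shift(u_0,v_0)$ determine $(u_i,v_i)$ for $0<i<\mu-t$. The last $tH$ nodes determine it for $i>\mu-t$, and $g$ determines the remaining pair.
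\end{proof}

\subsection{Assembling wires into trees}

Wires with tag $0$ are called \emph{plain}, those with tag $1$ \emph{caps}, and the others \emph{bracket wires}. Plain wires and caps do not depend on $F$. A \emph{capped node} is a node of positive arity with a cap plugged into each input. A \defin{token} is a specified sector of a tree, of a plain wire, of a bracket wire, or of a capped node. We say that the first sector of a wire opens it and that the second closes it.

\begin{proposition}\label{prop:tokens}
If a contour word is written as a product of tokens, then the tokens that open and close bracket wires are properly nested, and matching tokens come from wires with the same spine.
\end{proposition}
\begin{proof}
Read the word with a stack. The corner $(x,i)$ of an $n$-ary node pops $(x,i)$ if $i>0$, and then pushes $(x,i+1)$ if $i<n$. On a contour word, every pop finds the expected symbol, and the stack is empty at both ends. The contour of a tree leaves the stack unchanged. Opening a wire pushes its spine, and closing it pops that spine.

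Between tokens, the stack is a sequence of frames, each pushed by one token. A frame is either the spine of a plain or bracket wire, or a pair $(x,i)$ followed by the spine of a cap. Indeed, when a token closes a wire, the spine it pops and the spine that ends the top frame are both suffixes of the stack. By Prop.~\ref{prop:wires}, they are equal and have the same tag. So the token removes exactly the top frame, the pair $(x,i)$ being removed by its corner in the case of a cap. This preserves the invariant and proves the claim.
\end{proof}

Call an operation \defin{silent} if it is a composite of trees, plain wires and capped nodes. Its sectors are products of tokens that involve no bracket wire.

\begin{proposition}\label{prop:silent}
There is a number $e\geq 2$, independent of $F$, such that $g_0{-}\cdots{-}g_r$ is spelled by a silent operation whenever $r+\sum_i|g_i|$ is odd, $|g_0|,|g_r|\ge e$, and $|g_i|\ge2e-1$ for $0<i<r$.
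\end{proposition}
\begin{proof}
Put $\omega=(\mu(0)+1)H$. We first spell $w_0{-}w_1{-}w_2$ when its total length is odd and each $|w_i|\ge J$, for a large enough constant $J\ge\omega$. Number the positions from $1$, counting each hole as one position. In each $w_i$, choose $\rho$ odd positions that carry the same letter, with more than $2\omega$ letters between any two of them and at least $\omega$ letters of $w_i$ before and after them all. If the three letters are $a,b,c$, place the corners of a node with label in $a^+b^+c^+$ on chosen positions of $w_0,w_1,w_2$ accordingly. An odd number of positions lies between consecutive corners. They are spelled by a cap if they include a hole, and by a cap applied to a tree if not. Outside the node there remains an even number of letters on each side, spelled by a plain wire.

Now put $J'=J+1$ and $e=2J'$. For $r=0$ we use a tree. For $r\ge1$ we argue by induction, assuming only that one end word has length at least $J'$, the other at least $2J'$, and the inner words at least $3J'$. For $r=1$ we use a plain wire. For $r\ge2$, suppose by symmetry that $|g_r|\ge2J'$. Write $g_r=y'y$ with $|y|=J$, and $g_1=zz'$ with $|z|\in\{J,J+1\}$ chosen so that $|g_0zy|$ is odd. Spell $g_0{-}z{-}y$ as above, and plug into its second input a silent operation spelling $z'{-}g_2{-}\cdots{-}g_{r-1}{-}y'$.
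\end{proof}

\subsection{Universality}

\begin{proposition}\label{prop:sufficient}
A labelled species with one color that satisfies \textup{(U)} is universal.
\end{proposition}
\begin{proof}
Take $F=2+2s^{4e+2H}$, and let $m=2e+(\mu(2)+1)H$, which is even. Let $\Gamma=\Sigma^m$ be the alphabet of \emph{blocks}, and let $L$ be a context-free language of words of odd length. Its words shorter than $m$ are handled by adding finitely many contours to $R$. Every other word is a sequence of blocks followed by a \emph{tail} $y$ of odd length, with $m<|y|<2m$. For each tail, $L_y=\{w\in\Gamma^*\mid wy\in L\}$ is context-free over $\Gamma$. By Prop.~\ref{prop:motzkin}, $L_y=h(\Dyck(\Omega_\Gamma)\cap R_y)$ for a regular $R_y$.

When a block is the image of a letter of $\Omega_\Gamma$, we define its \emph{middle} by removing margins on the left and on the right. Their lengths are $(e,e)$ for an opening bracket, $(e+1,e-1)$ for a closing bracket, and $(e,e+1)$ for a neutral letter. For the tail they are $(e,e)$. The middles of neutral blocks and of the tail have odd length. To the pair of brackets of $\Omega_\Gamma$ with index $(u,v,\beta)$ we associate a bracket wire spelling the middles of $u$ and $v$. Its tag records $\beta$, the four margins, and the outer words $u_0,v_0$ of the wire, which have length $H$. There are just enough tags for this. By Prop.~\ref{prop:wires}, the spine of this wire determines $(u,v,\beta)$.

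Let $R$ be the set of words $z$ of corners for which there are a tail $y$, a word $\delta\in R_y$ with $q(z)=h(\delta)y$, and a factorization of $z$ into tokens of length at most $2m$, such that the following holds. The tokens of bracket wires occupy exactly the middles of the blocks where $\delta$ has a bracket, and each of them opens or closes the associated wire, according as that bracket is opening or closing. A finite automaton can guess and check these data from left to right, so $R$ is regular. If $z\in R$ is a contour word, then $\delta$ is well-bracketed by Prop.~\ref{prop:tokens}, and therefore $q(z)\in L$.

Conversely, let $w=h(\delta)y$ with $\delta\in\Dyck(\Omega_\Gamma)\cap R_y$. Consecutive middles are separated by gaps of $2e-1$ to $2e+2$ letters, and there are gaps of $e$ letters at both ends of $w$. Spell the middles of the neutral blocks and of the tail by trees. Then treat the matching pairs of brackets from the inside out. Between the two middles of a pair lie $2e+1$ letters plus a multiple of $m$, which is an odd number. They consist of $r\ge0$ words of odd length, already spelled by trees, and of $r+1$ gaps. By Prop.~\ref{prop:silent}, a silent operation joins these trees into one, which we plug into the wire of the pair. Since $|w|$ is odd, a last silent operation joins the outermost trees. The resulting tree spells $w$. Each of its tokens lies within a gap or a middle, so its contour belongs to $R$.
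\end{proof}

\section{The optimal representation theorem}\label{sec:main}

\subsection{Lower bounds by pumping}

Assume that $s\ge2$, and choose a letter $\bar a\ne a$ for each $a\in\Sigma$. Given letters $a_1,\dots,a_r$ and a vector $\mathbf x\in\mathbb N^r$, put
\[
w(\mathbf x)=a_1^{x_1}\bar a_1\cdots a_r^{x_r}\bar a_r .
\]
We call $a_i^{x_i}$ the $i$th \emph{zone} and $\bar a_i$ the $i$th \emph{separator}. A deterministic automaton can keep track of the current zone. We consider two families of languages of the form $\{w(n_1\pi_1+\dots+n_r\pi_r)\mid n_1,\dots,n_r\ge1\}$:
\begin{itemize}
\item $L_{abc}$ has letters $a,b,c$ and \emph{periods} $\pi_i$ equal to $(1,1,0)$, $(0,1,1)$, $(1,0,1)$;
\item $L_{ab}$ has letters $a,a,b,b$ and periods $(1,1,0,0)$, $(0,1,1,0)$, $(0,0,1,1)$, $(1,0,0,3)$.
\end{itemize}
They are context-free, because each period links two zones and the links do not cross. Words have odd length in $L_{abc}$ and even length in $L_{ab}$. In both cases the periods are linearly independent. If $w(\mathbf x+t\mathbf v)$ lies in the language for all $t\in\mathbb N$, then $\mathbf v$ is a non-negative real combination of the periods. Since any two periods together involve at least three zones, we get:
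\begin{quote}
$(\dagger)$ If such a vector $\mathbf v$ has at most two non-zero coordinates, then it is a multiple of a period.
\end{quote}

\begin{proposition}\label{prop:pumps}
Suppose that one of these languages equals $q(L_0\cap R)$, where $q$ is letter-to-letter, $L_0$ is generated by a context-free grammar, and $R$ is recognized by a finite automaton. Then some word of $L_0\cap R$ has a derivation and an accepting run with the following property. For each period, linking zones $i<j$, the derivation contains a unary subderivation $U{-}V$, where $U$ and $V$ are non-empty, lie in zones $i$ and $j$, and label loops of the run.
\end{proposition}
\begin{proof}
Form the usual product of the grammar with the automaton and with the automaton of zones \cite[\S4.1]{MZ22}, so that non-terminals record the states and the zones at both ends. Call a unary derivation $U{-}V$ from a non-terminal to itself a \emph{pump}. Then $U$ and $V$ label loops, and each stays within one zone. If the non-terminal occurs in a complete derivation, the pump can be iterated there, so by $(\dagger)$ its vector of lengths is a multiple of a period.

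Take a derivation for $w(n\pi_1+\dots+n\pi_r)$, and remove pumps until no non-terminal repeats along a branch. What remains has bounded size. For large $n$, linear independence implies that for each period, some removed pump has a positive multiple of that period as its vector. The non-terminals of these $r$ pumps occur in the original derivation. Inserting all $r$ pumps into it gives the required derivation and run.
\end{proof}

\begin{proposition}\label{prop:triple}
A labelled species that represents $L_{abc}$, with any number of colors, has a node with label in $a^+b^+c^+$.
\end{proposition}
\begin{proof}
Apply Prop.~\ref{prop:pumps} to the grammar of contour words. Let $t_{12}$, $t_{23}$ and $t_{13}$ be the subtrees rooted at the three unary subderivations. The contour of $t_{ij}$ begins in zone $i$ and ends in zone $j$. Two subtrees are either nested or disjoint. So $t_{12}$ lies to the left of $t_{23}$, and both lie within $t_{13}$. Let $x$ be their deepest common ancestor. Its corners lie within $t_{13}$ and outside $t_{12}$ and $t_{23}$, so none is a separator. Those before $t_{12}$ are in zone $1$, those between the two subtrees are in zone $2$, and those after $t_{23}$ are in zone $3$. There is at least one of each kind.
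\end{proof}

\begin{proposition}\label{prop:pair}
An alphabet of brackets that represents $L_{ab}$ has at least two pairs of type $(a,b)$.
\end{proposition}
\begin{proof}
Apply Prop.~\ref{prop:pumps} to the grammar with productions $S\to\epsilon$, $S\to[\,S\,]\,S$ for each pair of brackets, and $S\to\nu S$ for each neutral letter $\nu$. In each of the four subderivations $U{-}V$, some bracket of $U$ is matched in $V$. Otherwise $U$ would be well-bracketed and could be iterated alone, contrary to $(\dagger)$. In particular, some bracket in zone $1$ is matched in zone $2$, so a bracket at the first separator can only be matched in those two zones. Likewise, a bracket at the third separator can only be matched in zones $3$ and $4$.

Write the word as $z_0\,U\,z_1\,U'\,z_2\,V'\,z_3\,V\,z_4$, where $U{-}V$ links zones $1,4$ and $U'{-}V'$ links zones $2,3$. The factors $z_2$, $U'z_2V'$, $z_1U'z_2V'z_3$ and $Uz_1U'z_2V'z_3V$ are well-bracketed. By the previous paragraph, all the brackets left open by $U$, by $z_1$ and by $U'$ have type $(a,b)$. Let $U$ leave $k\ge1$ brackets open, and let $U'$ leave $k'\ge1$. If there were only one pair of this type, then all the words
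\[
z_0\,U^{1+tk'}z_1\,U'\,z_2\,(V')^{1+tk}z_3\,V\,z_4\qquad(t\in\mathbb N)
\]
would be well-bracketed, and they belong to $R$. Only their first and third zones grow with $t$, contrary to $(\dagger)$.
\end{proof}

\subsection{Classification over a free monoid}

If a species or an alphabet of brackets represents $L$, then it represents the intersection of $L$ with any regular language. Each of $\Sigma$, $\Sigma^3$ and the $L_{abc}$ is such an intersection for the single language
\[
L_{\mathrm{odd}}=\Sigma\cup\Sigma^3\cup\bigcup_{a,b,c}L_{abc},
\]
and each $L_{ab}$ is one for $L_{\mathrm{even}}=\bigcup_{a,b}L_{ab}$. The lower bounds below thus hold even when the representation is tailored to the language.

\begin{theorem}\label{thm:species}
Let $s\ge2$. A labelled species with one color is universal if and only if it satisfies \textup{(U)}. Moreover, \textup{(U)} holds in every labelled species that represents $L_{\mathrm{odd}}$, whatever its colors. Consequently:
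\begin{enumerate}
\item[(i)] the least number of nodes of a universal species is $s^3+2s$;
\item[(ii)] with nodes of arity at most two, the least number is $s^3+s^2+s$, and $\Gen_\Sigma$ is up to isomorphism the only one-colored species that attains it.
\end{enumerate}
\end{theorem}
\begin{proof}
Sufficiency is Prop.~\ref{prop:sufficient}. A tree with one corner is a nullary node, and a tree with three corners is a unary node applied to a nullary one. Together with Prop.~\ref{prop:triple}, this gives necessity.

Condition (U) requires $s+s^2$ labels of length at most two. It also requires a label of length at least three in each of the following disjoint sets: the $s(s-1)^2$ sets $a^+b^+c^+$ with $a\ne b$ and $b\ne c$, the $s(s-1)$ sets $a^+b^+$ with $a\ne b$, and the $s$ sets $a^+$. These numbers add up to $s^3+2s$. Choosing the labels $abc$, $aabb$ and $aaa$ respectively satisfies (U), which proves (i). For (ii), the only word of length at most three in $a^+b^+c^+$ is $abc$.
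\end{proof}

\begin{theorem}\label{thm:dyck}
Let $s\ge2$. An alphabet of brackets represents every context-free language of words of even length if and only if it has at least two pairs of each type, and this is already necessary for $L_{\mathrm{even}}$. It represents every context-free language if and only if, in addition, every letter is the image of a neutral letter. The least number of pairs is therefore $2s^2$, and the regular language can always be taken strictly locally testable.
\end{theorem}
\begin{proof}
Sufficiency is Prop.~\ref{prop:slt}. Necessity follows from Prop.~\ref{prop:pair}, and for the neutral letters from the words of length one.
\end{proof}

\subsection{Representation theorem}

We now return to a category $\C$ generated by finitely many objects and a finite set $E_0$ of arrows. Let $E$ consist of $E_0$ and the identities, and let $L\subseteq\C(A,B)$ be context-free. In a grammar for $L$, choose a factorization into generators of each arrow that appears in a production. This gives a classical grammar over the alphabet $E_0$, whose words are paths from $A$ to $B$ with composites forming $L$. Appending the letter $id_B$ to the paths of even length, we obtain a context-free language $L'\subseteq E^*$ of paths of odd length with the same composites.

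If we forget the colors of $\Gen_E$, we get a species labelled in $E$ that satisfies (U). By Prop.~\ref{prop:sufficient}, there is a regular language $R$ such that the trees of this species with contour in $R$ spell exactly the words of $L'$. These trees are automatically well-colored. Indeed, suppose that the node $f_0{-}\cdots{-}f_k$ is plugged into the $i$th input of $e_0{-}\cdots{-}e_n$. Then $e_{i-1}f_0$ and $f_ke_i$ are factors of a path, so
\[
(\dom f_0,\cod f_k)=(\cod e_{i-1},\dom e_i).
\]
The root has color $(A,B)$ because the path goes from $A$ to $B$. After restricting $R$ to the paths $(A,B)^u\to(A,B)^d$ of $\Contour{\Gen_E}$, we have a regular language of arrows with $L=q_E(L_{\Gen_E,(A,B)}\cap R)$. Conversely, every language of this form is context-free, by closure under intersection with regular languages and under functorial images \cite[\S2.3, \S4.1]{MZ22}. We have proved:

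\begin{theorem}\label{thm:main}
Let $\C$ be a finitely generated category, and let $E$ consist of a finite generating set $E_0$ and the identities. A subset $L\subseteq\C(A,B)$ is context-free if and only if
\[
L=q_E\bigl(L_{\Gen_E,(A,B)}\cap R\bigr)
\]
for some regular language of arrows $R$. The $\C$-chromatic species $\Gen_E$ and the functor $q_E$ do not depend on $L$. One can choose $R$ so that in each word of the intersection, every corner except possibly the last is sent into $E_0$.
\end{theorem}

\begin{remark}
The exception at the last corner is due to parity alone. If $\C$ is free on $E_0$ and $L$ consists of paths of odd length, the same proof works with $E=E_0$. Over a free monoid on at least two letters, Theorem~\ref{thm:species} shows that no node of that species can be spared. We do not claim this minimality for other categories. Nor have we tried to keep the automaton for $R$ small; in particular, we do not claim the logarithmic bound on the width of the local tests that is obtained in \cite{CSP19} with a larger alphabet.
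\end{remark}

\appendix
\section{Supplementary proofs}

\subsection*{Proof of Prop.~\ref{prop:quotient}}

Add a new non-terminal $X_0$ with the production $X_0\to\gamma$. Let $n=|u|$, and write $u(i,j]$ for the factor from position $i+1$ to position $j$. For each letter or non-terminal $Y$ and for $0\le i<n$, put $Q(Y,i)=u(i,n]^{-1}L(Y)$. If $Y$ is a letter, then $Q(Y,i)$ is $\{\epsilon\}$ when $i=n-1$ and $Y$ is the last letter $a$ of $u$, and it is empty otherwise. If $X$ is a non-terminal, then by looking at the symbol that derives the last letter of $u$ we get
\[
Q(X,i)=\bigcup Q(Y,j)\,L(\delta'),
\]
where the union ranges over the productions $X\to\delta Y\delta'$ and the indices $i\le j<n$ with $u(i,j]\in L(\delta)$.

Take the pairs $(Y,i)$ as states, and for each term of such a union add a path labelled $\delta'$ from $(Y,j)$ to $(X,i)$. There are $O(n^2)$ of these paths, of bounded length. The initial state is $(a,n-1)$ and the final state is $(X_0,0)$. By induction on paths, the forms that lead to $(X,i)$ generate only words of $Q(X,i)$. By induction on derivations, they generate all of them.\qed

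\subsection*{Proof of Prop.~\ref{prop:slt}}

Let $L$ be context-free and let $\Gamma=\Sigma^{14}$. For each $y\in\Sigma^{<14}$, Prop.~\ref{prop:motzkin} gives a regular $R_y$ with $\{w\in\Gamma^*\mid wy\in L\}=h(\Dyck(\Omega_\Gamma)\cap R_y)$. Take one deterministic automaton, with states $0,\dots,Q-1$, that recognizes each $R_y$ by a suitable set of final states.

Given $\delta_1\cdots\delta_r\in R_y$, we attach a bit $\sigma_k$ to each letter $\delta_k$, in the manner of \cite{CSP11}. Cut the word into \emph{rounds} of $Q+4$ letters, the last of which may be shorter. A round entered in state $i$ receives the bits $110^{i+1}10^{Q-i}$, truncated if necessary. For bits $\beta,\sigma,\sigma'$, define a word of $14$ bits by
\[
\eta(\beta,\sigma,\sigma')=110\,\beta\,0\,\sigma\,00\,\sigma'\,0\,\beta\,011 .
\]
Its reversal is $\eta(\beta,\sigma',\sigma)$. Replace each $\delta_k$ by a word of $14$ brackets of $\Omega_\Sigma$, as follows, where $\sigma'$ is an arbitrary bit:
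\begin{itemize}
\item $[_{u,v,\beta}$ becomes $\opn(u,v,\eta(\beta,\sigma_k,\sigma'))$;
\item $]_{u,v,\beta}$ becomes $\cls(u,v,\eta(\beta,\sigma',\sigma_k))$;
\item a neutral block becomes seven nested pairs with that block as their image and with the bits $\eta(0,\sigma_k,\sigma_k)$.
\end{itemize}
In each case the sixth bracket carries $\sigma_k$. Finally, append $y$, written as a sequence of adjacent matching pairs with bit $0$, followed by one neutral letter if $|y|$ is odd. Let $R$ be the set of all words obtained in this way.

If $\delta_1\cdots\delta_r$ is well-bracketed, then choosing each $\sigma'$ to be the bit attached to the matching letter gives a well-bracketed word. Conversely, if the resulting word is well-bracketed, then each closing block matches exactly one opening block, with the same $(u,v,\beta)$, so $\delta_1\cdots\delta_r$ is well-bracketed. Hence $L=h(\Dyck(\Omega_\Sigma)\cap R)$.

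It remains to see that $R$ is strictly locally testable. In a word of $R$, the bits $1111$ occur exactly across the boundaries between two blocks, and the last block ends at the last bit $1$. Among the bits $\sigma_k$, the factor $11$ occurs only at the start of a round. A window of $56(Q+4)$ letters therefore locates the complete rounds it contains, and reads their letters $\delta_k$ and their states. Overlapping windows do so consistently. Suppose that all the factors of at most this length of a word, written between end markers, occur in marked words of $R$. Then the word is a sequence of correctly coded rounds followed by the code of some $y$. Its first round starts in the initial state, consecutive rounds agree with the transitions, and the last complete round with what follows it leads to a final state for $R_y$. So the word belongs to $R$.\qed

\end{document}
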